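# The solution of Kiguradze's problem on power-law blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pairs $(n,k)$ for which every blow-up solution of $y^{(n)}=y^k$ is asymptotic to the explicit power solution. This happens exactly when the corresponding fixed point at infinity has no unstable Kovalevskaya exponent besides the trivial one. In particular it happens for every $k>1$ when $n\le 11$, which settles the open orders $5\le n\le 11$. We give applications to Kneser solutions and to large radial solutions of polyharmonic equations.

## 1. Introduction

Let $n\ge2$ and $k>1$. Put
$$\alpha=\frac n{k-1},\qquad a_j=\alpha+j,\qquad P(z)=\prod_{j=0}^{n-1}(z+a_j),$$
so that $P(1)=kP(0)$. For a constant $p_*>0$, the equation $y^{(n)}=p_*y^k$ has the solution
$$\big(P(0)/p_*\big)^{1/(k-1)}(x^*-x)^{-\alpha}.\tag{1}$$
Kiguradze asked whether every solution of $y^{(n)}=p\,|y|^k\operatorname{sgn}y$ that tends to $+\infty$ at $x^*$, where $p\to p_*$, is asymptotic to (1) [KC, Problem 16.4].

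**Previous results.** See [A5] for a recent account.

- The answer is yes for $n=2$ [KC] and for $n=3,4$ (Astashova [A1]).
- For each $n$, it is yes when $k$ is sufficiently close to $1$ (Astashova [A3]).
- Log-periodic counterexamples exist for suitable $k$ when $n$ is large (Kozlov [K]), when $n=12,13,14$ (Astashova [A2]), and in fact for every $n\ge12$ (Lazzo–Schmidt [LS], Astashova–Vasilev [AV]).
- Additional unstable characteristic roots make power-law behaviour atypical (Astashova [A4]).

The orders $5\le n\le11$ remained open, and to our knowledge no sharp criterion was known for any $n\ge5$. We show that the criterion is

**(S)** $\quad z=1$ is the only root of $P(z)=P(1)$ with $\operatorname{Re}z>0$.

Purely imaginary roots are allowed.

**Theorem 1.** (a) *Assume* (S). *Let $p_0,\dots,p_{n-1}$ be continuous on $[x_0,x^*)$, where $x^*<\infty$, with finite positive limits at $x^*$ whose product is $p_*$. Suppose that*
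$$y_j'=p_j(x)y_{j+1}\quad(0\le j\le n-2),\qquad y_{n-1}'=p_{n-1}(x)y_0^k,\tag{2}$$
*and that $y_0\to+\infty$ as $x\uparrow x^*$. Then the ratio of $y_0$ to* (1) *tends to $1$.*

(b) *If* (S) *fails, then for almost all Cauchy data in $(0,\infty)^n$ the solution of $y^{(n)}=y^k$ blows up and is not asymptotic to* (1).

**Theorem 2.** *Condition* (S) *holds for all $k>1$ if and only if $n\le11$. For every $n\ge5$ it holds when $k\le\sec^n(2\pi/n)$.*

The main new result is Theorem 1(a). Part (b) is essentially known [A4], and we include its short proof. The coefficient $p$ may also depend on $y,\dots,y^{(n-1)}$, provided it tends to $p_*$ along the solution.

**Corollary 3.** *Assume* (S), *for example $n\le11$. Every solution of $(-1)^ny^{(n)}=y^k$ near $+\infty$ with $(-1)^jy^{(j)}>0$ for $0\le j<n$ equals $P(0)^{1/(k-1)}(x-x_1)^{-\alpha}$ for some $x_1$.*

**Corollary 4.** *Let $n=2m$ and assume* (S), *for example $m\le5$. Let $U$ be a radial solution of $\Delta^mU=b(|x|)|U|^k$ in $\{s_0<|x|<s_1\}\subset\mathbb R^N$, with $b$ positive and continuous on $(s_0,s_1]$. If $U\to+\infty$ as $|x|\to s_1$, then*
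$$U\sim\big(P(0)/b(s_1)\big)^{1/(k-1)}(s_1-|x|)^{-\alpha}.$$

For arbitrary $k$, Corollary 3 was known for $n\le4$ [K], and Corollary 4 for $m\le2$ [DLS].

**Method.** We follow Chiba's treatment of the Painlevé equations [C]. The weights of the equation define a weighted projective space. A power singularity becomes a fixed point at infinity, its eigenvalues are the Kovalevskaya exponents, and normal forms describe its neighbourhood. Related reductions appear in [A1, K, LS].

To make the local picture global we must exclude periodic orbits at infinity. The main new tool is a Fourier inequality that is sharp on the first harmonic (Lemma 8). It combines a Cramér–Rao type estimate with Popov's multiplier from control theory. We also use a bound on the period (Lemma 7), analogous to Tsypkin's condition for relay oscillations.

The numerical values below are values of explicit elementary functions and can be checked on a calculator.

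## 2. The characteristic polynomial

We treat $(n,\alpha)$ as the independent parameters, with $k=1+n/\alpha$ and $\varepsilon=1-1/k$. In evaluations we allow $\alpha=0$ as a limit. For $\xi>0$ set
$$\theta_j(\xi)=\arctan\frac{\xi}{a_j},\qquad \varphi=\sum_{j<n}\theta_j,\qquad A=\sum_{j<n}\sin^2\theta_j,\qquad B=\sum_{j<n}\sin\theta_j\cos\theta_j .$$
Thus $\varphi(\xi)$ is the argument of $P(i\xi)$, the function $A$ is increasing, and
$$\frac{d\log|P(i\xi)|}{d\log\xi}=A,\qquad \frac{d\varphi}{d\log\xi}=B,\qquad \frac{dB}{d\log\xi}=\frac14\sum\sin4\theta_j.\tag{3}$$
We write $\varphi_{n,\alpha}$ when the parameters matter.

Define $\omega_*>0$ by $|P(i\omega_*)|=P(1)$. For $n\ge5$ and $0<\psi\le2\pi$, define $\xi_\psi$ by $\varphi(\xi_\psi)=\psi$, and put $\Omega=\xi_{2\pi}$.

**Lemma 1.** (a) *Condition* (S) *holds if and only if $\varphi(\omega_*)\le2\pi$. Under* (S), *the equation $P(z)=P(1)$ has imaginary roots only when equality holds, and they are then the simple roots $\pm i\Omega$. If* (S) *fails, at least three roots have positive real part.*

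(b) *We have $\omega_*^2\ge2\alpha+1$. For fixed $\alpha$, both $\omega_*$ and $\varphi(\omega_*)$ increase with $n$.*

*Proof.* (a) In $\operatorname{Re}z\ge0$ we have $P'\neq0$, and $|P|$ increases strictly with $\operatorname{Re}z$ and with $|\operatorname{Im}z|$. So the set $|P|=P(1)$ is an arc from $-i\omega_*$ through $1$ to $i\omega_*$. Along it $\sum\arg(z+a_j)$ increases strictly from $-\varphi(\omega_*)$ to $\varphi(\omega_*)$. The roots are the points where this sum lies in $2\pi\mathbb Z$.

(b) The identity $\prod(a_j^2+\omega_*^2)=\prod(a_j+1)^2$ gives $2a_0+1\le\omega_*^2\le2a_{n-1}+1$. Hence $a_n^2+\omega_*^2<(a_n+1)^2$, so adding the next factor increases $\omega_*$. It also increases $\varphi$. ∎

**Lemma 2.** *Let $n\ge5$ and $\vartheta=2\pi/n$.*

(a) *We have $\ \partial_\alpha\Omega\ge\tan\vartheta$, $\ \Omega\le(\alpha+\frac{n-1}2)\tan\vartheta$, and $\ |P(i\Omega)|\ge P(0)\sec^n\vartheta$.*

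(b) *For $\pi/2<\psi<2\pi$, the ratio $\Omega/\xi_\psi$ is nonincreasing in $\alpha$ and in $n$.*

(c) *If $n\ge11$ and $0\le\delta\le1.75$, then $\Omega/\xi_{2\pi-\delta}\le e^{\delta/2.9}$. In particular $B(\Omega)\ge2.9$.*

*Proof.* (a) Implicit differentiation gives $\partial_\alpha\Omega=A/B$. On $[0,\pi/2]$,
$$\sin\theta\,\sin(\theta-\vartheta)\ge(\theta-\vartheta)\sin\vartheta,$$
because the difference vanishes at $\vartheta$ and has derivative $2\cos\theta\sin(\theta-\vartheta)$. Summing over $\theta=\theta_j(\Omega)$ gives $A\cos\vartheta\ge B\sin\vartheta$. The other two claims are Jensen's inequality for the convex functions $a\mapsto\arctan(\Omega/a)$ and $\log\sec\theta$.

(b) At $\xi=\xi_\psi$,
$$\partial_\alpha\log\xi_\psi=\frac{\sum(a_j^2+\xi^2)^{-1}}{\sum a_j(a_j^2+\xi^2)^{-1}}.$$
This is the reciprocal of a weighted mean of the $a_j$. The mean increases with $\xi$, since $(a^2+\xi^2)/(a^2+\xi'^2)$ increases with $a$ when $\xi<\xi'$. This proves monotonicity in $\alpha$.

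To pass from $n$ to $n+1$, replace $\varphi$ by $\varphi+\beta\theta_n$ with $0\le\beta\le1$. Then
$$\partial_\beta\log\xi_\psi=-\frac{\theta_n}{B+\beta\sin\theta_n\cos\theta_n}.$$
For $j\le n$, the logarithmic derivative of $\sin\theta_j\cos\theta_j/\theta_n$ with respect to $\log\xi$ is $\cos2\theta_j-\sin(2\theta_n)/(2\theta_n)$. This is nonpositive because $\theta_j\ge\theta_n$. So the displayed quantity is nonincreasing in $\xi$, as required.

(c) By (b) it suffices to treat $(n,\alpha)=(11,0)$, where $\varphi(\xi)=\pi/2+\sum_{j=1}^{10}\arctan(\xi/j)$. Evaluation gives
$$2.077<\Omega<2.078,\qquad\varphi(1.137)<4.53<2\pi-1.75.\tag{4}$$
On $[1.13,2.08]$ we have $\sin4\theta_j>0.43$ for $3\le j\le10$. By (3), $\varphi$ is therefore convex in $\log\xi$ there. Since $1.13<\Omega e^{-1.75/2.9}<1.137$, the inequality $\varphi(\Omega e^{-\delta/2.9})\le2\pi-\delta$ holds at $\delta=0$ and at $\delta=1.75$. By convexity it holds in between. ∎

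**Lemma 3.** *If $n\le11$, then $\varphi(\omega_*)<2\pi$.*

*Proof.* By Lemma 1(b) we may take $n=11$, and we must show $|P(i\Omega)|>P(1)$. For $\alpha\ge2$ this follows from Lemma 2(a), since $k\le6.5<\sec^{11}(2\pi/11)$.

For $\alpha\le2$, Lemma 2(a) and (4) give $\Omega>\xi(\alpha):=2.077+0.642\alpha$. So it suffices to show that
$$F(\alpha)=\sum_{j=0}^{10}\log\frac{(\alpha+j)^2+\xi(\alpha)^2}{(\alpha+j+1)^2}$$
is positive on $[0,2]$. We have the following values.

| $\alpha$ | 0 | 0.25 | 0.5 | 0.75 | 1 | 1.5 | 2 |
|---|---|---|---|---|---|---|---|
| $F(\alpha)>$ | 0.21 | 0.09 | 0.05 | 0.05 | 0.09 | 0.21 | 0.36 |

Moreover,
$$F''\le2\sum(a_j+1)^{-2}+2.83\sum\big(a_j^2+\xi(\alpha)^2\big)^{-1}.$$
This bound decreases with $\alpha$. It is below $5.4$ at $\alpha=0$ and below $2.4$ at $\alpha=1$. Hence $F$ falls below its piecewise linear interpolant by at most $5.4/128<0.05$ on $[0,1]$, and by at most $2.4/32<0.09$ on $[1,2]$. ∎

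*Proof of Theorem 2.* The positive statements follow from Lemmas 1, 2(a) and 3. At $(n,\alpha)=(12,0)$ we have $|P(2i)|<0.92\,P(1)$ and $\varphi(2)>6.33$. So (S) fails for $n=12$ and small $\alpha>0$. By Lemma 1(b) it then fails for all $n\ge12$ with the same $\alpha$. ∎

**Lemma 4.** *If $n\ge19$ and* (S) *holds, then $\alpha>7$ and $\Omega>5$.*

*Proof.* By Lemma 1(b) it suffices to show, for $n=19$, that (S) fails when $\alpha\le7$ and that $\omega_*>5$ when $\alpha>7$.

Put $Z_l=\sum_{j=1}^{19}(\alpha+j)^{-l}$ and $M(\alpha)=2Z_1/Z_2-1$. Applying $\log x\le x-1$ to the terms of
$$\sum\log\frac{a_j^2+\omega_*^2}{(a_j+1)^2}=0$$
gives $\omega_*^2\ge M$. By Cauchy–Schwarz, $M'=4Z_1Z_3/Z_2^2-2\ge2$. We have the following values.

| $[\alpha',\alpha'']$ | $M(\alpha')>$ | $\bar\xi$ | $\varphi_{19,\alpha''}(\bar\xi)>$ |
|---|---|---|---|
| $[0,0.5]$ | 3.45 | 2 | 6.48 |
| $[0.5,2]$ | 5.68 | 2.8 | 6.39 |
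| $[2,5]$ | 11.3 | 4.15 | 6.39 |
| $[5,7]$ | 20.2 | 4.9 | 6.32 |

On each interval,
$$\omega_*\ge\sqrt{M(\alpha')+2(\alpha-\alpha')}>\bar\xi-0.34(\alpha''-\alpha)>\Omega .$$
The middle inequality holds at both endpoints, hence throughout by concavity. The last one follows from the table and Lemma 2(a). Thus (S) fails for $\alpha\le7$. Finally, $M(7)>25.4$. ∎

**Lemma 5.** *Let $n\le18$, $r\ge1$ and $\mu=2\varphi(\xi)/\pi$. Then*
$$A(r\xi)\ge\mu-2r^{-2},\qquad |P(ir\xi)/P(i\xi)|\ge r^\mu e^{r^{-2}-1}.$$

*Proof.* For $\tau=\tan\theta$ we claim that
$$\frac{\tau^2}{r^{-2}+\tau^2}+\frac1{9r^2}\ge\frac{2\theta}\pi .$$
If $\tau\ge1$, the first term is at least $\sin^2\theta\ge2\theta/\pi$. If $\tau\le1$, the inequality $\tau^2/V+V/9\ge2\tau/3$ with $V=r^{-2}+\tau^2$ bounds the left side below by
$$\frac{2\tau}3-\frac{\tau^2}9\ge\frac2\pi\Big(\tau-\frac{\tau^3}5\Big)\ge\frac{2\theta}\pi .$$
Summing over $\theta=\theta_j(\xi)$ gives the first assertion. Integrating it with (3) gives the second. ∎

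**Lemma 6.** *Let $n\ge5$, assume* (S), *and put $\Lambda=A(\Omega)/2$. Then $\varepsilon\le\Lambda\le\pi$, and*
$$|P(ix\Omega)/P(i\Omega)|\ge1+\Lambda(x^2-1)\qquad(x\ge1).$$

*Proof.* Let $s_j=\sin^2\theta_j(\Omega)$. Then $2\Lambda=\sum s_j\le\sum\theta_j=2\pi$.

We also have $s_j\le\Lambda$ for all $j$. If $n\le18$, Lemma 5 gives $\Lambda\ge1$. If $n\ge19$, then $\alpha>7$, so $s_1+s_2\ge\big((7/8)^2+(7/9)^2\big)s_0>s_0=\max s_j$.

Concavity of the logarithm now gives, whenever $1+\Lambda(x^2-1)>0$,
$$|P(ix\Omega)/P(i\Omega)|^2=\prod\big(1+s_j(x^2-1)\big)\ge\prod\big(1+\Lambda(x^2-1)\big)^{s_j/\Lambda}=\big(1+\Lambda(x^2-1)\big)^2 .$$
If $\Lambda<1$, take $x=0$. Since $\Omega\ge\omega_*$, we obtain $1/k\ge1-\Lambda$. ∎

## 3. Two constraints on periodic orbits

In self-similar variables (see Section 5), the equation becomes
$$w_j'=a_j(w_{j+1}-w_j)\quad(0\le j<n),\qquad w_n:=w_0^k .\tag{5}$$
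Its only equilibrium in $(0,\infty)^n$ is $\mathbf 1=(1,\dots,1)$. With $D=d/dt$, the functions $w=w_0$ and $g=w^k$ satisfy
$$P(D)w=P(0)g.\tag{6}$$

We use the following result.

**Theorem (Mallet-Paret and Smith [MS]).** *Consider a smooth system $w_j'=F_j(w_j,w_{j+1})$ on $(0,\infty)^n$, with indices modulo $n$, in which each $\partial F_j/\partial w_{j+1}$ has a fixed strict sign. Let a forward orbit have compact closure in $(0,\infty)^n$. Then its limit set projects injectively to each plane $(w_j,w_{j+1})$. If the limit set contains no equilibrium, it is a periodic orbit.*

This applies to (5) and to its time reversal.

In this section and the next, fix a nonconstant periodic orbit of (5) in $(0,\infty)^n$. Let $2u$ be its minimal period, and put $\omega=\pi/u$.

**Lemma 7.** *The following hold.*

(a) $\varphi(\omega)>\pi$.

(b) $\sum_{m=1,3,5,\dots}\cos\varphi(m\omega)/|P(im\omega)|\ge0$.

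(c) $\alpha u<(n-1)\log(1+e^{-u})$.

*Proof.* Put $f(t)=w(t)-w(t+u)$, so that $f(t+u)=-f(t)$. By [MS], $(w,w')$ traces a Jordan curve. Extend its parametrization by the unit circle to an embedding $J$ of the closed disc. The homotopy $J(\zeta)-J(-s\zeta)$, $0\le s\le1$, shows that the nonvanishing vector $(f,f')$ has winding number $\pm1$.

This vector crosses the axis $f=0$ only clockwise. Hence $f$ has exactly one zero per half-period. Translate $t$ so that $f>0$ on $(0,u)$. By (6), $h=P(D)f$ has the same sign as $f$ at every point.

(a) Let $f_0=f$ and $f_{j+1}=(D+a_j)f_j$, so that $f_n=h$. By Rolle's theorem applied to $e^{a_jt}f_j$, the number of zeros per half-period is nondecreasing in $j$. So it always equals one.

Rolle's theorem also lets us choose $t_j$ with $f_j>0$ on $(t_j,t_j+u)$ and $0<t_j-t_{j+1}<u$. Then $t_0-t_n=2uN$ for an integer $N\ge1$. The numbers
$$c_j=i\int_0^uf_j(t_j+s)e^{-i\omega s}\,ds$$
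have positive real parts and satisfy $c_{j+1}=(a_j+i\omega)e^{-i\omega(t_j-t_{j+1})}c_j$. With principal arguments,
$$\arg c_{j+1}-\arg c_j=\theta_j(\omega)-\omega(t_j-t_{j+1}),$$
because both sides lie in $(-\pi,\pi)$. Summing gives $\varphi(\omega)-2\pi N>-\pi$. This proves (a), and it forces $n\ge3$.

(b) The causal Green function of $P(D)$ is $K(t)=e^{-\alpha t}(1-e^{-t})^{n-1}/(n-1)!$ for $t\ge0$, and $K(t)=0$ for $t<0$. Put
$$\Gamma(t)=\sum_{j\in\mathbb Z}(-1)^jK(t+ju)=\frac1u\sum_{m\text{ odd}}\frac{e^{im\omega t}}{P(im\omega)}.$$
Then $f(t)=\int_0^u\Gamma(t-s)h(s)\,ds$, and (b) says that $\Gamma(0)\ge0$.

Suppose that $\Gamma(0)<0$. Let $\kappa=\Gamma'(0)/\Gamma(0)$ and $\Psi=\Gamma'-\kappa\Gamma$, so that $\Psi(0)=\Psi(u)=0$.

Assume first that $\Psi$ changes sign in $(0,u)$. By Rolle's theorem, $\prod_{j=2}^{n-1}(D+a_j)\Psi$ has at least two sign changes per half-period. By antiperiodicity this number is odd, so it is at least three. But on $(0,u)$ this function is a combination of two real exponentials. It therefore has at most two sign changes per half-period, counting one at the jump. This is a contradiction.

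So $\Psi$ has one sign on $(0,u)$. That sign is positive, since $e^{-\kappa t}\Gamma(t)$ passes from a negative value to a positive one. Hence
$$f'(0)=f'(0)-\kappa f(0)=-\int_0^u\Psi(u-s)h(s)\,ds<0,$$
which contradicts $f(0)=0$ and $f>0$ on $(0,u)$.

(c) The function $K$ is strictly log-concave on $(0,\infty)$. If $K(2u)\le K(u)$, the sequence $K(ju)$ decreases strictly for $j\ge2$, and then $\Gamma(0)=\sum_{j\ge1}(-1)^jK(ju)<0$. Thus $K(2u)>K(u)$, which is (c). ∎

Write $\langle\cdot\rangle$ for the mean over a period, and put $\rho=g/\langle g\rangle$. Call $\lambda\in(\varepsilon,1]$ *admissible* if, along the orbit,
$$\rho^{-\varepsilon}\ge1-\lambda+\frac\lambda q,\qquad\text{where } q=1+\frac\varepsilon\lambda(\rho-1)>0.\tag{7}$$
The value $\lambda=1$ is always admissible, by Bernoulli's inequality.

**Lemma 8.** *Let $\lambda$ be admissible, and let $\xi\ge\omega_*$, $c>0$ and $\sigma\in\mathbb R$. For $m\ge1$ put*
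$$R_m=\left|\frac{P(i\xi)}{P(im\omega)}\right|,\qquad H_m=R_m\Big(\cos\varphi(m\omega)+\frac\sigma m\sin\varphi(m\omega)\Big),\qquad\eta_m=1-\lambda\Big(1-\frac c{m^2}\Big)^2 .$$
*Then it is impossible that*
$$H_1\le\eta_1\qquad\text{and}\qquad H_m<\eta_m\ \text{ for all }m\ge2.\tag{8}$$

*Proof.* By (6) and Jensen's inequality, $\langle g\rangle=\langle w\rangle\le\langle g\rangle^{1/k}$. So $\langle g\rangle\le1$ and $g^{-\varepsilon}\ge\rho^{-\varepsilon}$.

Let $\chi$ be the periodic function of mean zero with $\chi'=-c\omega^2(g-\langle g\rangle)$. Since $q-1$ is a multiple of $\chi'$, we have $\langle q\chi^2\rangle=\langle\chi^2\rangle$.

Put $k_1=|P(i\xi)|/P(0)\ge k$. Using $kw'=g^{-\varepsilon}g'$, then (7), and then $g'^2/q\ge2g'\chi-q\chi^2$, we obtain
$$k_1\langle w'g'\rangle\ge\langle g^{-\varepsilon}g'^2\rangle\ge\langle g'^2\rangle-\lambda\langle(g'-\chi)^2\rangle .\tag{9}$$
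For $m\ge1$ the Fourier coefficients satisfy
$$k_1\hat w_m=R_me^{-i\varphi(m\omega)}\hat g_m,\qquad\hat\chi_m=\frac c{m^2}\,im\omega\,\hat g_m .$$
Also $\langle w'g\rangle=0$, which says that $\sum_{m\ge1}mR_m\sin\varphi(m\omega)\,|\hat g_m|^2=0$. Combining this with (9) gives
$$\sum_{m\ge1}m^2(H_m-\eta_m)|\hat g_m|^2\ge0 .$$
Under (8), $g$ and $w$ are therefore trigonometric polynomials of degree at most one. The second harmonic of the identity $wg'=kw'g$ then gives $(k-1)\hat w_1\hat g_1=0$. So $w$ is constant, a contradiction. ∎

## 4. There are no periodic orbits

**Proposition 9.** *Under* (S), *system* (5) *has no nonconstant periodic orbit in $(0,\infty)^n$.*

Given such an orbit, we shall choose $\lambda,\xi,c,\sigma$ so that (8) holds. Put $\delta=2\pi-\varphi(\omega)$. Lemma 7(a) gives $\delta<\pi$, and
$$H_1=R_1(\cos\delta-\sigma\sin\delta),\qquad H_m\le R_m\sqrt{1+\sigma^2/m^2}.$$
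For $\sigma\ge0$ and $0\le\delta<\pi/2$ we shall use
$$\cos\delta-\sigma\sin\delta\le(1-\sigma\delta)\cos\delta\le e^{-\sigma\delta}\cos\delta.\tag{10}$$

### 4.1. The case $n\le18$

Put $\mu=2\varphi(\omega)/\pi=4-2\delta/\pi>2$. By Lemmas 7(b) and 5,
$$-\cos\delta\le\sum_{m=3,5,\dots}m^{-\mu}e^{1-m^{-2}}\le E(\mu):=2.44\cdot3^{-\mu}+1.36\,\frac{4^{1-\mu}}{\mu-1}.$$
Here we bounded $\sum_{m=5,7,\dots}m^{-\mu}$ by $\frac12\int_4^\infty x^{-\mu}dx$. The function $E$ is decreasing, so each of the following ranges is impossible:

- If $2<\mu\le2.5$, then $-\cos\delta>0.7>E(2)$.
- If $2.5\le\mu\le2.8$, then $-\cos\delta>0.3>E(2.5)$.
- If $\mu\ge2.8$ and $\delta\ge1.75$, then $-\cos\delta>0.178>E(2.8)$.

Therefore $\delta<1.75$. Take $\lambda=1$ and $\xi=r\omega$, where
$$r=1\ \ (\delta\le0),\qquad r=e^{\delta/2.9}\ \ (0<\delta\le1.5),\qquad r=1.83\ \ (1.5<\delta<1.75).$$
Note that $1.83>e^{1.75/2.9}$.

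We check that $\xi\ge\omega_*$. For $n\ge11$, Lemma 2(c) and (S) give $\xi\ge\Omega\ge\omega_*$. For $n\le10$ we have $\varphi_{11,\alpha}(\omega)\ge2\pi-\delta$. Lemmas 2(c), 3 and 1(b) then give
$$\xi\ge\Omega(11,\alpha)>\omega_*(11,\alpha)>\omega_*(n,\alpha).$$

Write $A=A(\xi)$. Lemma 5 gives $A\ge\mu-2r^{-2}\ge2$. For $0\le\delta\le1.5$ the last inequality follows from concavity in $\delta$ and the values at the endpoints. For $\delta>1.5$ we even have $A>2.28$.

By (3), $R_1\le r^A$ and $R_m\le(r/m)^A$ for $m\ge2$. Also $m^2\eta_m\ge2c-c^2/4$ for $m\ge2$. So (8) follows from
$$H_1\le2c-c^2\qquad\text{and}\qquad Q:=4(r/2)^A\sqrt{1+\sigma^2/4}<2c-c^2/4 .$$
We verify these two inequalities in four ranges.

*Range $\delta\le0$.* Take $c=1$ and $\sigma=0$. Then $H_1\le1$ and $Q\le1<1.75$.

*Range $0<\delta\le0.7$.* Take $c=1$ and $\sigma=A/2.9$. Then $R_1\le e^{\sigma\delta}$, so $H_1\le1$ by (10). The quantity $Q$ decreases with $A$, since $\partial_A\log Q\le\log(r/2)+1/11.6<0$. Thus
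$$Q\le e^{1.4/2.9}\sqrt{1+2.9^{-2}}<1.72<1.75 .$$

*Range $0.7<\delta\le1.5$.* Take $c=2$ and $\sigma=\cot\delta$. Then $H_1=0$ and $Q\le e^{\delta/1.45}\sqrt{1+\frac14\cot^2\delta}$. Bounding each factor by its maximum on $[0.7,1.3]$, and then on $[1.3,1.5]$, gives $Q<2.86<3$.

*Range $1.5<\delta<1.75$.* Take $c=2.6$ and $\sigma=0.65$. Lemma 5 gives $R_1>2.8$, and $\cos\delta-\sigma\sin\delta<-0.57$. So $H_1<-1.59<-1.56=2c-c^2$. Finally,
$$Q\le4(0.915)^{2.28}\sqrt{1+0.325^2}<3.44<3.51=2c-c^2/4 .$$

### 4.2. The case $n\ge19$

By Lemma 4, $\alpha>7$ and $\Omega>5$. Take $\xi=\Omega$, and put $r=\Omega/\omega=\Omega u/\pi$.

**Step 1: bounds for $r$.** For $n\ge19$ we have $\tan(2\pi/n)\le2\pi/(n-1)$. So Lemma 2(a) gives
$$\Omega\le\pi+\frac{2\pi\alpha}{n-1}<\alpha.\tag{11}$$
Lemma 7(c) now yields
$$r<u+2\log(1+e^{-u})=\log(2+2\cosh u),\qquad u<(k-1)\log(1+e^{-u}).$$
For $k\le2.5$, $k\le3$ and $k\le4$, the second inequality gives $u<0.65$, $u<0.78$ and $u<0.97$ respectively. The first then gives $r<1.5$, $r<1.54$ and $r<1.62$.

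For every $k$ we have $u<\pi r/5$. The function $r-\log(2+2\cosh(\pi r/5))$ is increasing and is positive at $1.65$, so $r<1.65$.

Treating the ranges $(2.5,3]$, $(3,4]$ and $(4,\infty)$ of $k$ separately, we conclude that
$$r<\tfrac32\quad(k\le2.5),\qquad r^2<\min\Big\{4\varepsilon,\frac{12\varepsilon}{1+3\varepsilon}\Big\}\quad(k>2.5).\tag{12}$$

**Step 2: the choice of $\lambda$.** Put $\lambda=1$ if $k>2.5$, and $\lambda=6\varepsilon/(2+3\varepsilon)$ if $k\le2.5$. In both cases $\varepsilon<\lambda\le1$ and
$$\lambda+\lambda/\varepsilon\le3.\tag{13}$$
We must prove admissibility when $k\le2.5$. We first show that $\rho\le8.5$.

For $x<0$ let $y_j(x)=(-x)^{-a_j}w_j(-\log(-x))$. These functions are positive and increasing, they vanish at $-\infty$, and they satisfy $y_j'=a_jy_{j+1}$ with $y_n=y_0^k$.

Suppose that $y_{j+1}^{1/N}$ is convex for some $N>0$. Bound it below by the positive part of a tangent line, raise to the power $N$, and integrate. This gives $y_jy_j''\ge\frac N{N+1}y_j'^2$, which says that $y_j^{1/(N+1)}$ is convex.

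Going once round the cycle, convexity of $y_0^{1/N}$ implies convexity of $y_0^{1/(kN+n)}$. Since $y_0$ is convex, iteration shows that $\log y_0$ is convex.

Translate $t$ so that $w$ is maximal at $0$. The tangent inequality for $\log y_0$ at $x=-1$ reads
$$\log\frac{w(t)}{w(0)}\ge-\alpha(t-1+e^{-t})\ge-\frac{\alpha t^2}2\qquad(t\ge0).$$
Since $2\alpha<\omega_*^2\le\Omega^2$, we have $2k\alpha u^2<k\pi^2r^2<56$. Hence
$$\frac{\langle g\rangle}{\max g}\ge\int_0^1e^{-56s^2}ds>0.118>\frac1{8.5}.$$

Now put $\beta=\varepsilon/\lambda=\frac13+\frac\varepsilon2$. Inequality (7) is equivalent to
$$\rho^{-\varepsilon}\ge1-\frac{\varepsilon(\rho-1)}{1+\beta(\rho-1)} .$$

For $\rho\le1$, expand both sides in powers of $1-\rho$. The constant and linear terms agree. After that, consecutive coefficients have ratio $(\varepsilon+j)/(j+1)\ge\beta$ on the left and ratio $\beta$ on the right.

For $1\le\rho\le8.5$, put $l=3(\rho-1)/(\rho+2)$. The difference $l-\log\rho$ vanishes at $1$, increases on $[1,4]$, then decreases, and is positive at $8.5$. Therefore
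$$\rho^{-\varepsilon}\ge e^{-\varepsilon l}\ge\frac{2-\varepsilon l}{2+\varepsilon l}=1-\frac{\varepsilon(\rho-1)}{1+\beta(\rho-1)} .$$
So $\lambda$ is admissible.

**Step 3: a bound for $\delta$.** We have $\varphi_{19,7}(4.9)>2\pi$ and $\varphi_{19,7}(3.5)<4.65<3\pi/2$. By Lemma 2(b), $\Omega/\xi_{3\pi/2}<1.4<\sqrt2$.

By (11), all $\theta_j$ are less than $\pi/4$ on $(0,\Omega]$. So $\varphi$ is convex in the logarithm of its argument there, by (3). Consequently
$$\delta\ge\pi\log_2r\quad(1\le r\le\sqrt2),\qquad\delta>\pi/2\quad(r>\sqrt2).\tag{14}$$

**Step 4: proof of (8) when $r\le\sqrt2$.** If $r\le1$, take $c=1$ and $\sigma=0$. Then $H_1\le1=\eta_1$.

If $1<r\le\sqrt2$, take $c=r^2$ and $\sigma=(2\Lambda\log2)/\pi$, with $\Lambda$ as in Lemma 6. By (3) and (14), $R_1\le r^{2\Lambda}\le e^{\sigma\delta}$. By (10),
$$H_1\le\max(\cos\delta,0)\le\cos(\pi\log_2r)\le1-(r^2-1)^2\le\eta_1 .$$
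The third inequality is $\sqrt2\sin(\pi s/4)\ge s\ge2^s-1$ with $s=\log_2r^2\in[0,1]$.

In either case, let $m\ge2$ and $X=m^2/c-1$. Then $X\ge1$ and $m^2\ge1+X$. Since $\sigma^2/2\le\Lambda^2/10$, Lemma 6 gives
$$(1+\Lambda X)H_m\le1+\frac{\Lambda^2}{10m^2}.$$
On the other hand,
$$(1+\Lambda X)\eta_m=1+\frac{\Lambda X}{(1+X)^2}\Big[1+\Big(2-\frac\lambda\Lambda\Big)X+(1-\lambda)X^2\Big].$$
The bracket is at least $1+(3-\lambda-\lambda/\varepsilon)X\ge1$, by (13). So the right side is at least $1+\Lambda/(2m^2)$. Since $\Lambda\le\pi<5$, we get $H_m<\eta_m$.

**Step 5: proof of (8) when $r>\sqrt2$.** Take $c=2$ and $\sigma=0$. Since $\pi/2<\delta<\pi$, we have $H_1<0\le\eta_1$.

Let $m\ge2$ and $\nu=m^{-2}$. Lemma 6 gives $H_m\le1/\big(1+\varepsilon(m^2/r^2-1)\big)$. So it suffices to prove
$$\lambda(1-2\nu)^2\big(\varepsilon+(1-\varepsilon)r^2\nu\big)<\varepsilon(1-r^2\nu).\tag{15}$$

If $k>2.5$, then $\lambda=1$ and (15) is equivalent to $r^2<4(1-\nu)\big(\varepsilon+(1-\varepsilon)r^2\nu\big)$. The right side is concave in $\nu$. The inequality holds at $\nu=0$ and at $\nu=1/4$ by (12), hence in between.

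If $k\le2.5$, it suffices by (12) to take $r=3/2$. Then (15) reads
$$\frac{6(1-2\nu)^2\big(\varepsilon+\frac94(1-\varepsilon)\nu\big)}{2+3\varepsilon}<1-\frac{9\nu}4 .$$
The left side is monotone in $\varepsilon\in[0,\frac23]$. Its values at the endpoints are $\frac{27}4\nu(1-2\nu)^2$ and $(1+\frac98\nu)(1-2\nu)^2$. Both are less than $1-\frac94\nu$ when $\nu=\frac14$ and when $0<\nu\le\frac19$.

In every case we have contradicted Lemma 8. This proves Proposition 9. ∎

## 5. The flow at infinity

Multiplying each $y_j$ by a positive constant turns (2) into
$$y_j'=a_j\tilde p_j(x)y_{j+1}\quad(0\le j<n),\qquad y_n:=y_0^k,\qquad\tilde p_j\to1.\tag{16}$$
The constant for $y_0$ is the reciprocal of the one in (1). So we must prove that $(x^*-x)^\alpha y_0\to1$.

First let all $\tilde p_j\equiv1$. The system is then quasi-homogeneous for the action $s\circ v=(s^{a_j}v_j)_j$ on $\mathcal O=[0,\infty)^n\setminus\{0\}$. It preserves the componentwise order, and it has the solutions $y_j=(x^*-x)^{-a_j}$.

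A solution starting at $v\in\mathcal O$ becomes strictly positive at once, and then dominates one of these power solutions. So it blows up after a finite time $T(v)$. The function $T$ is nonincreasing, $T(s\circ v)=T(v)/s$, and $T(\mathbf 1)=1$.

Put $\|v\|=\max_jv_j^{1/a_j}$. Comparison with $\mathbf 1$ and with the coordinate unit vectors gives a constant $T_0$ with
$$1\le T(v)\|v\|\le T_0.\tag{17}$$

The set $\Sigma=\{T=1\}$ meets each scaling orbit once. It is thus a model of the nonnegative part of the weighted projective space with weights $(a_0,\dots,a_{n-1})$.

The substitution
$$w(t)=(x^*-x)\circ y(x),\qquad t=-\log(x^*-x),\tag{18}$$
gives (5), where $w$ now denotes the full vector. Along any orbit of (5) in $\mathcal O$ we have $T(w(t))-1=e^t\big(T(w(0))-1\big)$. So every forward orbit that stays in a compact subset of $\mathcal O$ lies in $\Sigma$.

The eigenvalues of (5) at $\mathbf 1$ are the roots of $P(z)=P(1)$. They are the Kovalevskaya exponents with the sign reversed. The eigenvalue $1$ is simple, and its eigenvector $(a_j)_j$ is tangent to the scaling orbit.

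**Lemma 10.** *Under* (S), *the point $\mathbf 1$ is Lyapunov stable for the flow on $\Sigma$.*

*Proof.* A local centre-stable manifold $W$ of $\mathbf 1$ is a hypersurface transverse to the scaling orbit. We claim that $\mathbf 1$ is asymptotically stable in $W$. This is clear if there are no imaginary eigenvalues.

Otherwise $n\ge12$ and $\omega_*=\Omega$, by Lemmas 1 and 3, and the centre manifold is two-dimensional. We compute its normal form $\zeta'=i\Omega\zeta+\ell|\zeta|^2\zeta+\cdots$; see [Ku] for the general theory.

Put $\gamma=P(i\Omega)/P(2i\Omega)$. Comparing quadratic terms in (6) gives
$$w_0=1+\zeta+\bar\zeta-k|\zeta|^2+\operatorname{Re}\Big(\frac{(k-1)\gamma}{1-\gamma}\zeta^2\Big)+O(|\zeta|^3).$$
Comparing the terms in $|\zeta|^2\zeta$ then gives
$$\frac{P'(i\Omega)}{P(i\Omega)}\,\ell=\frac{k-1}2\Big(\frac{(k-1)\gamma}{1-\gamma}-(k+2)\Big).$$
Here $P'(i\Omega)/P(i\Omega)=(B-2i\Lambda)/\Omega$, and $B=B(\Omega)\ge2.9$ by Lemma 2(c). Lemma 6 gives $|\gamma/(1-\gamma)|\le1/(3\Lambda)$ and $(k-1)/\Lambda\le k$. So $\operatorname{Re}\ell$ has the sign of
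$$\operatorname{Re}\Big[\Big(1+\frac{2i\Lambda}B\Big)\frac{(k-1)\gamma}{1-\gamma}\Big]-(k+2)\le\frac k3+\frac{2(k-1)}{3B}-(k+2)<0 .$$
This proves the claim.

It follows that a neighbourhood of $\mathbf 1$ in $W$ lies in $\Sigma$. By transversality, every scaling orbit near $\mathbf 1$ meets this neighbourhood. Each scaling orbit meets $\Sigma$ only once, so $\Sigma=W$ near $\mathbf 1$. ∎

**Proposition 11.** *Under* (S), *the only solution of* (5) *that is defined for all $t\in\mathbb R$ and stays in a compact subset of $\mathcal O$ is $w\equiv\mathbf 1$.*

*Proof.* The closure of the orbit is a compact invariant subset of $\mathcal O$. The flow makes every point of $\mathcal O$ strictly positive, so this set lies in $(0,\infty)^n$.

By [MS] in reversed time and Proposition 9, the backward limit set contains $\mathbf 1$. So $w(t_i)\to\mathbf 1$ for some $t_i\to-\infty$. The orbit lies in $\Sigma$. By Lemma 10 it is contained in every neighbourhood of $\mathbf 1$. ∎

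*Proof of Theorem 1(a).* Near $x^*$ we have $y_0>0$. So $y_{n-1},y_{n-2},\dots,y_1$ are in turn eventually monotone. Since $x^*$ is finite, $y_0\to+\infty$ forces $y_1\to+\infty$, and inductively all $y_j\to+\infty$.

Near $x^*$ we also have $\frac12\le\tilde p_j\le2$. Comparison with the autonomous system run at half speed and at double speed gives
$$\tfrac12T(y(x))\le x^*-x\le2T(y(x)).$$
By (17), the function $w$ in (18) satisfies $\frac12\le\|w(t)\|\le2T_0$ for large $t$. It solves $w_j'=a_j(\tilde p_jw_{j+1}-w_j)$.

Let $t_i\to+\infty$. By the Arzelà–Ascoli theorem, a subsequence of $w(\cdot+t_i)$ converges locally uniformly to a solution of (5) as in Proposition 11. Hence $w(t)\to\mathbf 1$. ∎

*Proof of Theorem 1(b).* All these solutions blow up. Suppose that one of them is asymptotic to (1). Then each limit orbit obtained as above has $w_0\equiv1$, and so equals $\mathbf 1$. Thus $w(t)\to\mathbf 1$, and $w(t)$ eventually lies in a fixed local centre-stable manifold $W$.

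By Lemma 1, $\dim W\le n-3$. So for rational $x$ close to $x^*$, the point $y(x)$ lies in the null set $\{s\circ v:s>0,\ v\in W\}$. The solution maps are local diffeomorphisms. The Cauchy data therefore lie in a countable union of null sets. ∎

*Proof of Corollary 3.* Replace $x$ by $-x$, and continue the solution to its blow-up point $x^*$. After normalization this is a positive solution of the autonomous system (16) on $(-\infty,x^*)$. By (17), $1\le\|w(t)\|\le T_0$ for all $t\in\mathbb R$. Proposition 11 gives $w\equiv\mathbf 1$. ∎

*Proof of Corollary 4.* With $s=|x|$, put $y_{2i}=\Delta^iU$ and $y_{2i+1}=s^{N-1}\partial_s\Delta^iU$. Near $s_1$ these functions solve a system (2) with $p_*=b(s_1)$. Apply Theorem 1(a). ∎
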